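\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb}

\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Ccal}{{\mathcal{C}}}
\newcommand{\Dcal}{{\mathcal{D}}}
\newcommand{\Ecal}{{\mathcal{E}}}
\newcommand{\Kcal}{{\mathcal{K}}}
\newcommand{\Pcal}{{\mathcal{P}}}
\newcommand{\Qcal}{{\mathcal{Q}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\Sets}{{\mathcal{S}}}
\newcommand{\Sphere}{{\mathbf{S}}}
\newcommand{\kay}{{\mathbf{k}}}
\newcommand{\naturals}{{\mathbb{N}}}
\newcommand{\HZ}{{\mathrm{H}\mathbb{Z}}}
\newcommand{\Mbar}{{\overline{M}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{PushoutTheorem}{Theorem~\ref{thm: pushout}}
\newtheorem*{LayerProposition}{Proposition~\ref{prop: one layer}}
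\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PushoutText}{%
Let $\Ccal$ be an augmented permutative category and let $m\geq 0$.
In the commutative diagram of augmented $\Gamma$-spaces
\[
\begin{CD}
\Rcal_{m}\Ccal @= \Rcal_{m}\Ccal @>>> \Ccal\\
@V{\epsilon}VV @VVV @VVV\\
\Sp^{m} @<{\epsilon}<{\simeq}< \Rcal_{m}\Kcal_{m}\Ccal @>>> \Kcal_{m}\Ccal,
\end{CD}
\]
the marked map is an equivalence and the right square is a strong stable
homotopy pushout. In particular, there is a homotopy pushout square of
spectra
\[
\begin{CD}
\Rcal_{m}\kay\Ccal @>>> \kay\Ccal\\
@VVV @VVV\\
\Sp^{m}(\Sphere) @>>> A_{m}.
\end{CD}
\]
The diagrams are natural in $\Ccal$ and compatible as $m$ increases.}

\newcommand{\LayerText}{%
If $m,n\geq 1$ and $n\neq m$, then
$\Qcal_{n}\Kcal_{m-1}\Ccal\rightarrow\Qcal_{n}\Kcal_{m}\Ccal$
is a stable equivalence.}

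\begin{document}

\title[Layers of the rank filtration]
{Layers of the rank filtration and a short proof of the
Arone--Lesh pushout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Lesh attached two sequences of spectra to an augmented
permutative category. One filters its $K$-theory spectrum by rank, and
the other runs from that spectrum to $\HZ$. They proved that the two are
related by a homotopy pushout involving the symmetric powers of the
sphere spectrum. We give a short proof of this theorem, in its strong
form for augmented $\Gamma$-spaces. The proof rests on one connectivity
estimate, which shows that each step of the second sequence stably
changes at most one layer of the rank filtration.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AL07}, Arone and Lesh showed that the filtration of $\HZ$ by the
symmetric powers $\Sp^{m}(\Sphere)$ is one case of a construction that
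applies to any permutative category $\Ccal$ with an augmentation, or rank
function, $\epsilon\colon\Ccal\rightarrow\naturals$. Coning off the parts
of rank $1,2,\dots$ in turn, they obtained augmented permutative categories
\[
\Ccal=\Kcal_{0}\Ccal\longrightarrow\Kcal_{1}\Ccal
      \longrightarrow\Kcal_{2}\Ccal\longrightarrow\cdots
\]
whose $K$-theory spectra $A_{m}=\kay\Kcal_{m}\Ccal$ lead from $\kay\Ccal$
to $\HZ$. In \cite{AL10} they introduced the ``modified stable rank
filtration'' $\Rcal_{m}\kay\Ccal$, a variant of the filtration of Rognes
\cite{Rognes}. The main theorem of \cite{AL10} expresses the spectra
$A_{m}$ in terms of this filtration. It is the link between their
$bu$-analogue of the Whitehead Conjecture and the rank filtration, and
they use it to prove Rognes's connectivity conjecture for $bu$. Our
purpose is to give a simpler proof of that theorem.

To state it, we write $\Ccal$ also for the $\Gamma$-space that Segal
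associates to $\Ccal$. An augmented $\Gamma$-space $F$ has a subfunctor
$\Rcal_{j}F$ of simplices of rank at most $j$. A stable equivalence or a
stable homotopy pushout is ``strong'' if it remains one after any
$\Rcal_{j}$ is applied.

\begin{PushoutTheorem}[{\cite[Theorem~4.4]{AL10}}]
\PushoutText
\end{PushoutTheorem}

The original proof, which is the only one we know of, occupies
Sections~3.2, 3.3 and~4.1 of \cite{AL10}. Its plan is to determine what
the $m$-th step of the construction does. Let $\Dcal$ be the rank $m$ part
of $\Kcal_{m-1}\Ccal$. A filtered comparison of bar constructions with
homotopy pushouts shows that $\Kcal_{m-1}\Ccal\rightarrow\Kcal_{m}\Ccal$
is stably a cobase change of $B\Dcal_{+}\wedge X\rightarrow X$. A separate
study of assembly maps, by means of homotopy colimits over posets of
tuples, shows the same for $\Rcal_{m}\Kcal_{m-1}\Ccal\rightarrow\Sp^{m}$.
Together these give a recursion for $\Kcal_{m}\Ccal$. The desired pushouts
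are then shown to satisfy the same recursion, and the equivalences are
built by induction.

Our observation is that one need not know what the $m$-th step does in
rank $m$. It is enough to know that it does nothing, stably, to the other
``layers'' $\Qcal_{n}F=\Rcal_{n}F/\Rcal_{n-1}F$.

\begin{LayerProposition}
\LayerText
\end{LayerProposition}

The reason is that the step adjoins free generators of rank $m$. Anything
new in another rank is made of at least two pieces, so on the sphere
$S^{d}$ it first appears in dimension $2d$. The theorem follows directly.
Above rank $m$, the layers of $\Kcal_{m}\Ccal$ are stably still those of
$\Ccal$. Up to rank $m$ they are those of $\Sp^{\infty}$, since the parts
of $\Kcal_{m}\Ccal$ in these ranks are contractible. Thus the assembly
maps, the colimits over posets of tuples, and both recursions drop out.
The comparison maps are written down at the outset, so their
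compatibility for different $m$ is automatic. We use no result of
\cite{AL10}.

Several ingredients have precedents. For $n>m$,
Proposition~\ref{prop: one layer} is equivalent to
\cite[Lemma~4.7]{AL10}, which is deduced there from the two cobase changes.
Lemma~\ref{lemma: low ranks} is noted in the proof of that lemma. Our
connectivity estimate is the classical one behind the stable equivalence
of wedges and products and behind the Barratt--Priddy--Quillen theorem,
both of which are used in filtered form in \cite{AL10}. The formula for
the layers of a product is standard (see \cite[Lemma~3.2]{ABL}), and the
layers for finite sets are computed in \cite[Example~3.10]{AL10}.
The closest conceptual relative is the work of Galatius, Kupers and
Randal-Williams, in which the layers of a rank filtration are derived
$E_{\infty}$-indecomposables, and attaching a cell changes the
indecomposables only in the rank of that cell; see \cite{GKRW1} and
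\cite[Remark~8.4]{GKRW2}. Proposition~\ref{prop: one layer} is an
elementary instance of their principle, and its proof needs none of their
theory. Finally, Hausmann and Ostermayr \cite{HO} adopt the pushout as the
definition of $A_{m}$ in the global equivariant setting.

The paper is arranged as follows. Section~\ref{section: constructions}
recalls the definitions. Section~\ref{section: comparison} proves
Theorem~\ref{thm: pushout} and then recovers the description of the
spectra $\Mbar(k)$ of \cite{AL10} by the rank filtration of $bu$.

\section{Basic constructions}
\label{section: constructions}

In this section we fix the objects that appear in the theorem.
Section~\ref{section: layers} treats augmented $\Gamma$-spaces, and
Section~\ref{section: categories} treats the categories $\Kcal_{m}\Ccal$.

\subsection{Augmented $\Gamma$-spaces and their layers}
\label{section: layers}

Spaces are simplicial sets. A $\Gamma$-space is a functor $F$ from finite
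pointed sets to pointed spaces with $F(*)=*$. If $X$ is a pointed
simplicial set that is finite in each degree, then $F(X)$ is the diagonal
of $q\mapsto F(X_{q})$. The spaces $F(S^{d})$ form a spectrum, the
``stabilization'' of $F$. A map of $\Gamma$-spaces is an ``equivalence''
if it is a weak equivalence on each finite pointed set, and hence on each
$X$. A map is a ``stable equivalence,'' and a square is a ``stable
homotopy pushout,'' if its stabilization is a weak equivalence or a
homotopy pushout of spectra, respectively.

Products, smash products and colimits of $\Gamma$-spaces are all formed
objectwise. We use two standard facts.
\begin{enumerate}
\item[(F1)] For every $\Gamma$-space $F$, the space $F(S^{d})$ is
$(d-1)$-connected \cite[4.10]{BF}.
\item[(F2)] Stabilization commutes with pointed homotopy colimits. In
particular, it preserves cofiber sequences and increasing unions, and a
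map of simplicial $\Gamma$-spaces that is a stable equivalence in each
degree is a stable equivalence on diagonals.
\end{enumerate}

For a finite pointed set $S$, let $S^{\circ}$ be the complement of the
basepoint. Then $\Sp^{\infty}(S)=\naturals^{S^{\circ}}$, and $\Sp^{j}(S)$
is the set of tuples with sum at most $j$. An ``augmentation'' of $F$ is a
map $\epsilon\colon F\rightarrow\Sp^{\infty}$ that sends only the
basepoint to zero. A product of augmented $\Gamma$-spaces is augmented by
the sum of the augmentations.

The ``rank'' of a simplex $x$ of $F(S)$ is the sum of the coordinates of
$\epsilon(x)$. Because $\Sp^{\infty}(S)$ is discrete, $F(S)$ splits by rank:
\begin{equation}\label{eq: splitting}
F(S)=\coprod_{n\geq 0}F(S)_{n}.
\end{equation}
A pointed map $S\rightarrow T$ may lower rank but cannot raise it. So the
simplices of rank at most $j$ form an augmented $\Gamma$-space
$\Rcal_{j}F$, with $\Rcal_{0}F=*$. For $n\geq 1$, the $n$-th ``layer'' of
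$F$ is
\[
\Qcal_{n}F=\Rcal_{n}F/\Rcal_{n-1}F.
\]
Thus $\Qcal_{n}F(S)=(F(S)_{n})_{+}$, and a pointed map sends a simplex of
$F(S)_{n}$ to the basepoint exactly when it lowers its rank.

Maps that respect augmentations respect \eqref{eq: splitting}. Hence
$\Rcal_{j}$ and $\Qcal_{n}$ preserve augmented equivalences, and they
commute with pushouts and with diagonals of simplicial augmented
$\Gamma$-spaces. Also, by (F2) and the five lemma, an augmented map that
is a stable equivalence on every layer is a strong stable equivalence.

\subsection{The categories $\Kcal_{m}\Ccal$}
\label{section: categories}

We write $B$ for the nerve of a small category. Topological categories,
such as that of finite-dimensional complex vector spaces and unitary
isomorphisms, are allowed. For these we pass to singular complexes, carry
out categorical constructions in each simplicial degree, and take
diagonals.

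An augmentation of a permutative category $\Ccal$ is a symmetric monoidal
functor $\epsilon\colon\Ccal\rightarrow\naturals$ such that
$\epsilon^{-1}(0)$ is the trivial category. We set
$\Ccal_{n}=\epsilon^{-1}(n)$. In Segal's construction \cite{Segal},
$\Ccal(S)$ is the nerve of the following category. An object assigns to
each subset $U\subseteq S^{\circ}$ an object $f(U)$ of $\Ccal$, with
$f(\emptyset)=0$ and with coherent isomorphisms
$f(U)\oplus f(V)\cong f(U\cup V)$ for disjoint $U$ and $V$. A morphism is
a compatible family of morphisms of $\Ccal$. A pointed map $\phi$ acts by
$(\phi_{*}f)(U)=f(\phi^{-1}U)$. Evaluation on singletons is an equivalence
of categories, and gives
\begin{equation}\label{eq: Segal}
\Ccal(S)\xrightarrow{\ \simeq\ }(B\Ccal)^{S^{\circ}}.
\end{equation}
The $\Gamma$-space $\Ccal$ is augmented by the ranks of the objects
$f(\{s\})$, and it is a monoid under $\oplus$. The stabilizations of
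$\Ccal$, $\Rcal_{m}\Ccal$ and $\Sp^{m}$ are $\kay\Ccal$,
$\Rcal_{m}\kay\Ccal$ and $\Sp^{m}(\Sphere)$.

The free permutative category $\Free(\Dcal)$ on a category $\Dcal$ has as
objects the words $(x_{1},\dots,x_{r})$ in objects of $\Dcal$. A morphism
to $(y_{1},\dots,y_{r})$ is a permutation $\sigma$ together with
morphisms $x_{t}\rightarrow y_{\sigma(t)}$. Therefore
\begin{equation}\label{eq: free}
B\Free(\Dcal)=\coprod_{r\geq 0}E\Sigma_{r}\times_{\Sigma_{r}}(B\Dcal)^{r}.
\end{equation}
For $m\geq 1$, we write $\Free_{m}(\Dcal)$ for this category augmented so
that each letter has rank $m$.

\begin{construction}[{\cite[Construction~3.8 and Proposition~2.5]{AL07}}]
\label{construction: K}
Set $\Kcal_{0}\Ccal=\Ccal$. For $m\geq 1$, put
$\Dcal=(\Kcal_{m-1}\Ccal)_{m}$. The augmented permutative category
$\Kcal_{m}\Ccal$ is the homotopy pushout of permutative categories
\[
\Free_{m}(*)\longleftarrow\Free_{m}(\Dcal)\longrightarrow\Kcal_{m-1}\Ccal,
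\]
where the right map adds up the letters of a word. It is natural in
$\Ccal$. In terms of $\Gamma$-spaces, $\Kcal_{m}\Ccal$ is, up to augmented
equivalence under $\Kcal_{m-1}\Ccal$, the diagonal of the two-sided bar
construction
\begin{equation}\label{eq: bar}
q\longmapsto\Free_{m}(*)\times\Free_{m}(\Dcal)^{q}\times\Kcal_{m-1}\Ccal.
\end{equation}
Here $\Kcal_{m-1}\Ccal$, as a constant simplicial object, is included as
the last factor.
\end{construction}

As in \cite{AL10}, the bar construction is our working description of
$\Kcal_{m}\Ccal$. We take nothing else from \cite{AL07}.

\section{Comparing the two filtrations}
\label{section: comparison}

This section contains the proof. In Section~\ref{section: maps} we write
down the comparison maps and state the results. In
Section~\ref{section: proof} we check these maps one layer at a time.
Section~\ref{section: Mbar} gives the application to $bu$.

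\subsection{The comparison maps}
\label{section: maps}

Form the objectwise pushouts
\[
\Ecal_{m}\Ccal=\Sp^{m}\cup_{\Rcal_{m}\Ccal}\Ccal,
\qquad
\Pcal_{m}\Ccal=\Rcal_{m}\Kcal_{m}\Ccal\cup_{\Rcal_{m}\Ccal}\Ccal.
\]
The augmentation $\Rcal_{m}\Kcal_{m}\Ccal\rightarrow\Sp^{m}$ and the
inclusion $\Rcal_{m}\Kcal_{m}\Ccal\rightarrow\Kcal_{m}\Ccal$ induce
augmented maps
\begin{equation}\label{eq: zigzag}
\Ecal_{m}\Ccal\xleftarrow{\ \alpha\ }\Pcal_{m}\Ccal
              \xrightarrow{\ \beta\ }\Kcal_{m}\Ccal.
\end{equation}
By construction they are natural in $\Ccal$, and they commute strictly
with the maps from stage $m-1$ to stage $m$. The following is therefore an
explicit form of \cite[Theorem~4.3]{AL10}.

\begin{theorem}\label{thm: zigzag}
The maps $\alpha$ and $\beta$ are strong stable equivalences.
\end{theorem}

The map $\Rcal_{m}\Ccal\rightarrow\Ccal$ is injective, so the pushout that
defines $\Pcal_{m}\Ccal$ is a homotopy pushout. The same holds after
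applying $\Rcal_{j}$, which preserves injections and pushouts. Hence the
statement about $\beta$, together with Lemma~\ref{lemma: low ranks} below,
gives the main theorem.

\begin{theorem}\label{thm: pushout}
\PushoutText
\end{theorem}

\subsection{Comparing layers}
\label{section: proof}

We need one lemma for the ranks up to $m$ and one for the ranks above $m$.
The first records what Construction~\ref{construction: K} was designed
to do.

\begin{lemma}\label{lemma: low ranks}
The augmentation $\Rcal_{m}\Kcal_{m}\Ccal\rightarrow\Sp^{m}$ is an
equivalence.
\end{lemma}

\begin{proof}
By \eqref{eq: Segal}, the fiber over a point $(n_{s})$ of the discrete set
$\Sp^{m}(S)$ is equivalent to $\prod_{s}B(\Kcal_{m}\Ccal)_{n_{s}}$. So it
suffices to see that $B(\Kcal_{m}\Ccal)_{n}$ is contractible for
$n\leq m$. This holds for $m=0$ by the definition of an augmentation.

For $m\geq 1$, evaluate \eqref{eq: bar} at $S^{0}$, and note that a
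nonempty word has rank at least $m$. In rank $n<m$ all the words are
empty, and we obtain $B(\Kcal_{m-1}\Ccal)_{n}$, which is contractible by
induction. In rank $m$ exactly one factor has nonzero rank, and we obtain
\[
q\longmapsto *\sqcup(B\Dcal)^{\sqcup q}\sqcup B\Dcal.
\]
Its diagonal is the double mapping cylinder of
$*\leftarrow B\Dcal\xrightarrow{=}B\Dcal$, which is a cone.
\end{proof}

The second lemma is the connectivity estimate.

\begin{lemma}\label{lemma: free factor}
Let $\Dcal$ be a category and let $G$ be an augmented $\Gamma$-space. If
$m,n\geq 1$ and $n\neq m$, then the inclusion
$G\rightarrow\Free_{m}(\Dcal)\times G$ is a stable equivalence on the
$n$-th layer.
\end{lemma}

\begin{proof}
Let $F$ be the $\Gamma$-space $\Free_{m}(\Dcal)$. Sorting pairs by the
ranks of their entries gives
\[
\Qcal_{n}(F\times G)\ \cong\ \Qcal_{n}G\ \vee\ \Qcal_{n}F\ \vee
     \bigvee_{0<a<n}\Qcal_{a}F\wedge\Qcal_{n-a}G.
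\]
This is an isomorphism of $\Gamma$-spaces, because a pointed map lowers
the rank of a pair exactly when it lowers the rank of an entry. Our map is
the inclusion of the first summand. It is enough to show that the other
summands are $(2d-1)$-connected on $S^{d}$ for all $d\geq 1$, since their
stabilizations are then contractible. For the smash products this follows
from (F1).

To compute $\Qcal_{n}F$, we use the familiar model of $F$ by labelled
words, $W(S)=B\Free(\Dcal\times S^{\circ})$. A pointed map acts by
changing the labels and erasing each letter whose label goes to the
basepoint. A labelled word determines an object $f$ of Segal's category:
$f(U)$ is the subword of letters with labels in $U$, and the structure
isomorphisms are the shuffles. This defines a map of $\Gamma$-spaces
$W\rightarrow F$, under which words of length $r$ have rank $rm$. Its
composite with \eqref{eq: Segal} is the nerve of the functor
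\[
\Free(\Dcal\times S^{\circ})\longrightarrow\Free(\Dcal)^{S^{\circ}}
\]
that sorts letters by label. That functor is surjective on objects, and it
is fully faithful because morphisms preserve labels. So $W\rightarrow F$
is an equivalence, and $\Qcal_{n}F\simeq\Qcal_{n}W$.

If $m$ does not divide $n$, then $\Qcal_{n}W=*$. If $n=rm$, then
\eqref{eq: free} gives
\[
\Qcal_{n}W(S)\cong
   (E\Sigma_{r})_{+}\wedge_{\Sigma_{r}}(B\Dcal_{+}\wedge S)^{\wedge r}.
\]
This is natural in $S$, since erasing a letter lowers the rank. The same
formula therefore holds with $S^{d}$ in place of $S$. Based homotopy
orbits preserve connectivity, so $\Qcal_{n}W(S^{d})$ is
$(rd-1)$-connected. Finally, $r\geq 2$ because $n\neq m$.
\end{proof}

\begin{proposition}\label{prop: one layer}
\LayerText
\end{proposition}

\begin{proof}
In degree $q$, the inclusion of $\Kcal_{m-1}\Ccal$ in \eqref{eq: bar} is a
composite of $q+1$ inclusions of the kind in
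Lemma~\ref{lemma: free factor}. So it is a stable equivalence on
$\Qcal_{n}$ in every degree. Since $\Qcal_{n}$ commutes with diagonals,
(F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: zigzag}]
It suffices to check each layer. For any $F$, the map
$\Qcal_{n}\Rcal_{m}F\rightarrow\Qcal_{n}F$ is an isomorphism if $n\leq m$,
and its source is a point if $n>m$. Since $\Qcal_{n}$ preserves pushouts,
it takes \eqref{eq: zigzag} to
\[
\begin{array}{cccccl}
\Qcal_{n}\Sp^{m} & \longleftarrow & \Qcal_{n}\Kcal_{m}\Ccal
   & \xrightarrow{\ =\ } & \Qcal_{n}\Kcal_{m}\Ccal
   & \quad\text{if } n\leq m,\\[4pt]
\Qcal_{n}\Ccal & \xleftarrow{\ =\ } & \Qcal_{n}\Ccal
   & \longrightarrow & \Qcal_{n}\Kcal_{m}\Ccal
   & \quad\text{if } n>m.
\end{array}
\]
The left map in the first row is an equivalence by
Lemma~\ref{lemma: low ranks}. The right map in the second row is a stable
equivalence by Proposition~\ref{prop: one layer}, applied to the steps
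$1,\dots,m$, none of which is step $n$.
\end{proof}

\begin{remark}
The argument also gives an unstable range. For $d\geq 1$, the cofiber of
the map of layers in Lemma~\ref{lemma: free factor} is $(2d-1)$-connected
on $S^{d}$. Such spaces are closed under pointed homotopy colimits and
under extensions in cofiber sequences, and these are the only operations
used to pass from that lemma to $\beta$. Hence the homotopy cofiber of
$\Pcal_{m}\Ccal(S^{d})\rightarrow\Kcal_{m}\Ccal(S^{d})$ is
$(2d-1)$-connected, and the same is true after applying any $\Rcal_{j}$.
\end{remark}

\subsection{The spectra $\Mbar(k)$}
\label{section: Mbar}

We end with the application that motivated the theorem. Let $\Ccal$ be the
category of finite-dimensional complex vector spaces and unitary
isomorphisms, so that $\kay\Ccal=bu$. Let $\Sets=\Free_{1}(*)$ be the
category of finite sets and bijections, and fix a prime $p$. Linearization
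$\Sets\rightarrow\Ccal$ induces maps
$\kay\Kcal_{m}\Sets\rightarrow A_{m}$. Arone and Lesh write $C(k)$ for the
cofiber when $m=p^{k}$, and they set
$\Mbar(k)=\Sigma^{-(k+1)}C(k)/C(k-1)$. We recover
\cite[Corollary~4.5]{AL10}, with the desuspension made explicit.

\begin{corollary}
For $k\geq 1$,
\[
\Mbar(k)\simeq\Sigma^{-k}\left(\Rcal_{p^{k}}bu/\Rcal_{p^{k-1}}bu\right).
\]
\end{corollary}

\begin{proof}
Let $m\geq 1$. By Lemma~\ref{lemma: free factor} with $G=*$, the layers
$\Qcal_{n}\Sets$ are stably trivial for $n>1$, so
$\Rcal_{m}\Sets\rightarrow\Sets$ is a stable equivalence. By
Theorem~\ref{thm: pushout}, so is
$\Rcal_{m}\Kcal_{m}\Sets\rightarrow\Kcal_{m}\Sets$. The map
$\Rcal_{m}\Kcal_{m}\Sets\rightarrow\Rcal_{m}\Kcal_{m}\Ccal$ is an
equivalence by Lemma~\ref{lemma: low ranks}. This identifies
$\kay\Kcal_{m}\Sets\rightarrow A_{m}$ with the map
$\Sp^{m}(\Sphere)\rightarrow A_{m}$ of Theorem~\ref{thm: pushout}, whose
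cofiber is $bu/\Rcal_{m}bu$. These identifications are compatible as $m$
varies, so
$C(k)/C(k-1)\simeq\Sigma\left(\Rcal_{p^{k}}bu/\Rcal_{p^{k-1}}bu\right)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABL}
G.~Arone, E.~Belmont and K.~Lesh,
\emph{On the subquotients of the stable rank filtration},
arXiv:2612.48638.

\bibitem{AL07}
G.~Arone and K.~Lesh,
\emph{Filtered spectra arising from permutative categories},
J. Reine Angew. Math. \textbf{604} (2007), 73--136.

\bibitem{AL10}
G.~Arone and K.~Lesh,
\emph{Augmented $\Gamma$-spaces, the stable rank filtration, and a $bu$
analogue of the Whitehead conjecture},
Fund. Math. \textbf{207} (2010), 29--70.
Numbered references are to arXiv:0902.2564.

\bibitem{BF}
A.~K. Bousfield and E.~M. Friedlander,
\emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets},
Lecture Notes in Math. \textbf{658}, Springer, 1978, 80--130.

\bibitem{GKRW1}
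S.~Galatius, A.~Kupers and O.~Randal-Williams,
\emph{Cellular $E_{k}$-algebras},
arXiv:1805.07184.

\bibitem{GKRW2}
S.~Galatius, A.~Kupers and O.~Randal-Williams,
\emph{$E_{\infty}$-cells and general linear groups of infinite fields},
arXiv:2005.05620.

\bibitem{HO}
M.~Hausmann and D.~Ostermayr,
\emph{Filtrations of global equivariant $K$-theory},
arXiv:1510.04011.

\bibitem{Rognes}
J.~Rognes,
\emph{A spectrum level rank filtration in algebraic $K$-theory},
Topology \textbf{31} (1992), 813--845.

\bibitem{Segal}
G.~Segal,
\emph{Categories and cohomology theories},
Topology \textbf{13} (1974), 293--312.

\end{thebibliography}

\end{document}
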